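\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}

\title[Polynomiality and Weierstrass sections]{Polynomiality and Weierstrass sections for truncated parabolic subalgebras of classical type: the complete lists.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p$ be any proper parabolic subalgebra of a simple Lie algebra of type B, C or D, and let $Sy(\p)$ be the algebra spanned by the semi-invariant polynomial functions on $\p^*$. We decide, for every $\p$, whether the coadjoint action of the canonical truncation of $\p$ has a Weierstrass section and whether $Sy(\p)$ is a polynomial algebra. Polynomiality turns out to fail in types B and D, from rank six onwards. We also prove that $Sy(\p)$ is always finitely generated.
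\end{abstract}

\maketitle

\section{Introduction.}

We work over an algebraically closed field $\Bbbk$ of characteristic $0$.

\subsection{}
Let $\p$ be a proper parabolic subalgebra of a simple Lie algebra $\g$. The semi-invariants in $S(\p)=\Bbbk[\p^*]$ span an algebra $Sy(\p)$, which is also the algebra of invariants $Y(\p_\Lambda)$ of the canonical truncation $\p_\Lambda$. A \emph{Weierstrass section} for $\p_\Lambda$ is an affine subspace $\mathscr S\subset\p_\Lambda^*$ for which restriction $Sy(\p)\to\Bbbk[\mathscr S]$ is an isomorphism. One may ask whether such a section exists, whether $Sy(\p)$ is at least polynomial, and whether it is at least finitely generated. We answer the three questions for classical $\g$. The exceptional types are not considered.

\subsection{}
Let $\g=\so(V)$ or $\mathfrak{sp}(V)$ be of type ${\rm B}_n$, ${\rm C}_n$ ($n\ge2$) or ${\rm D}_n$ ($n\ge4$). Then $\p$ is the stabilizer of an isotropic flag $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k$, with $k\ge1$. Put
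$$d_i=\dim F_i,\qquad a_i=d_i-d_{i-1},\qquad m=\dim V-2d_k .$$
In Bourbaki's numbering the deleted simple roots are the $\alpha_{d_i}$, with the following proviso in type D. The value $d_k=n-1$ (that is, $m=2$) means that $\alpha_{n-1}$ and $\alpha_n$ are both deleted, and $d_k=n$ (that is, $m=0$) means that exactly one of them is. In particular $a_k\ge2$ when $m=0$.

\subsection{}\label{known}
Fauquant-Millet and Joseph \cite{FJ1} proved that $Sy(\p)$ is polynomial in types A and C, and more generally whenever two bounds for its formal character agree. Yakimova \cite{Y} found a non-polynomial example in type ${\rm E}_8$; we know of no earlier example in a classical type. Finite generation is recorded as open in \cite[2.3]{F}.

Joseph constructed Weierstrass sections for all $\p$ in type A \cite{J1}. He did the same for Borel subalgebras outside types ${\rm B}_{2r}$, C and ${\rm F}_4$, and observed that there is none for the Borel subalgebra of ${\rm C}_2$ \cite{J2}. The closest work to ours is \cite{F}, which treats flags having essentially $a_i=2$ for $i\ge2$. From \cite[1.7]{F}, and from \cite{FL,FL1,F1} for maximal parabolic subalgebras, we shall use the existence of a Weierstrass section in these cases:
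\begin{itemize}
\item types B, C and D, with $k=1$;
\item types B and D, with $k=2$, $d_1$ even, $a_2=2$ and $m\ne0$;
\item type C, with $a_2=\dots=a_k=2$.
\end{itemize}

\subsection{Main results.}

\begin{thmA}
In type {\rm C}, a Weierstrass section for $\p_\Lambda$ exists if and only if $a_i=2$ for all $2\le i\le k$. In type {\rm B} or {\rm D}, it exists if and only if one of the following holds.
\begin{enumerate}
\item[(W1)] $k=1$.
\item[(W2)] $k=2$, $d_1$ and $d_2$ are even, and either $a_2=2$ and $m\neq0$, or $a_2\ge4$ and $m\in\{0,2\}$.
\item[(W3)] $d_1$ is odd; no two consecutive terms of $(d_1,\dots,d_k)$ are even; two consecutive terms which are both odd differ by $2$; and $d_k$ is odd unless $m\in\{0,2\}$.
\end{enumerate}
\end{thmA}

The \emph{reduced sequence} of $\p$ is $(d_1,\dots,d_{k-1})$ if $m=0$ and $a_k=2$. Otherwise it is $(d_1,\dots,d_k)$.

\begin{thmB}
In type {\rm B} or {\rm D}, the algebra $Sy(\p)$ fails to be polynomial if and only if one of the following holds.
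\begin{enumerate}
\item[(N1)] Three consecutive terms of the reduced sequence are even.
\item[(N2)] $m=0$, $k\ge3$, $a_k\ge4$, and $d_{k-1}$ and $d_k$ are even.
\end{enumerate}
\end{thmB}

\begin{thmC}
In type {\rm B} or {\rm D}, and hence in every classical type, $Sy(\p)$ is finitely generated.
\end{thmC}

Thus in type C the family found in \cite{F,FL} is the whole answer. In types B and D, condition (W3) gives exponentially many cases as $n$ grows, against $O(n^2)$ in \cite{F}. The theorems also settle the two families of type B left open at the ends of Sections 8 and 9 of \cite{F}. For the flag $(s,s+4)$ with $s$ odd, $Sy(\p)$ is polynomial but there is no Weierstrass section. For $(s,s+2,\dots,s+2\ell)$ with $s$ even and $\ell\ge2$, $Sy(\p)$ is not polynomial.

\subsection{The proof.}
We use explicit determinants instead of adapted pairs. They are introduced in Section \ref{semi} and evaluated on explicit linear forms in Section \ref{models}. They generate $Sy(\p)$ once certain Pfaffians are inverted, and Section \ref{local} determines what happens along the zero set of each Pfaffian. The results in types B and D are read off from this description.

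Our determinants are relatives of the chopped determinants of \cite{DLNT} and of the rational invariants written down by Panyushev \cite{Pa}. The obstruction to a section is always that one generator becomes a square modulo others, as happens in Joseph's example in type ${\rm C}_2$. The algebras of Section \ref{fg} are of the kind met as Cox rings of projectivized toric vector bundles \cite{GHPS}, and we handle them with Kempe's straightening of crossing chords \cite{Ke}.

\section{Some definitions.}

\subsection{Semi-invariants and sections.}\label{defs}
Let $\n$ be the nilradical of $\p$. We identify $\p^*$ with $\g/\n$, so that elements of $S(\p)$ are functions on $\g$ which are invariant under translation by $\n$. The elements of $Sy(\p)$ factor through the linear surjection $\g\to\p_\Lambda^*$. Hence a Weierstrass section exists if and only if some affine map $\Bbbk^l\to\g$ induces an isomorphism of $Sy(\p)$ onto the polynomial functions on $\Bbbk^l$. Recall also that semi-invariants of weight zero are constant \cite[2.3]{F}.

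\subsection{The index.}\label{index}
The transcendence degree $l$ of $Sy(\p)$ is the number of $\langle ij\rangle$-orbits of simple roots, for the involutions $i,j$ of \cite{FJ2} (see \cite[4.1]{F}). Put $m'=m$ if $d_k$ is even and $m'=m-1$ if $d_k$ is odd. In types B and D, counting these orbits gives
$$l=k+\sum_{i=1}^k\lfloor a_i/2\rfloor+\lfloor m'/2\rfloor ,$$
except that $l$ is larger by one when $m=2$ and $d_k$ is odd.

\subsection{Local sections.}\label{sec}
The following lemma is standard.

\begin{lm}
Let $f=(f_1,\dots,f_l)$ have components in $Sy(\p)$. Let $\iota:\Omega\to\g$ be a morphism, defined on a nonempty open subset of $\Bbbk^l$, with $f\circ\iota={\rm id}$. Then $h=(h\circ\iota)(f)$ for all $h\in Sy(\p)$.
\end{lm}

\begin{proof}
The $f_j$ are algebraically independent, so $h'=h-(h\circ\iota)(f)$ is algebraic over $\Bbbk[f]$. If $h'\neq0$, it satisfies an equation over $\Bbbk[f]$ with nonzero constant term. This is impossible, since $h'\circ\iota=0$.
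\end{proof}

\section{Notation.}

Except in Section \ref{typeC}, $\g=\so(V)$. The form on $V$ is written $(\,,\,)$.

\subsection{Nodes and blocks.}
We call $i\in\{1,\dots,k\}$ a \emph{node}, even or odd according to the parity of $d_i$. \emph{Block} $i\le k$ stands for $F_i/F_{i-1}$, and it is called \emph{even} if $d_{i-1}$ and $d_i$ are both even. Block $k+1$ stands for $F_k^\perp/F_k$, and it is called even if $d_k$ is even. Node $i$ is \emph{linked} if blocks $i$ and $i+1$ are both even. A \emph{run} is a maximal set of consecutive even nodes.

The adjugate of a square matrix $\Gamma$ is written $\Gamma^\sharp$, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $2\times2$ matrices, taking a Schur complement gives
\begin{equation}\label{four}
\det\begin{pmatrix}A_1&H\\H^T&A_2\end{pmatrix}=\det A_1\det A_2-\tr(A_1^\sharp HA_2^\sharp H^T)+(\det H)^2 .
\end{equation}

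\subsection{Two bilinear forms.}
Put $F=F_k$ and write $V=F\oplus W\oplus F'$, with $F'$ isotropic and $W=(F\oplus F')^\perp$. Fix a basis of $F$ adapted to the flag and an orthonormal basis of $W$. Determinants and Pfaffians refer to these bases. For $X\in\g$ put
$$\omega(u,v)=(Xu,v)\quad(u,v\in F^\perp),\qquad \sigma(u,v)=(Xu,Xv)\quad(u,v\in F).$$
Then $\omega$ is skew and $\sigma$ is symmetric. Let $\omega_i=\omega|_{F_i}$. Let $M:F\to F$ and $b:F\to W$ be the components of $X|_F$. The data $\omega_k$, $b$, $\omega|_W$ and $M$ are independent linear functions of $X$ which determine $X$ modulo $\n$, and
\begin{equation}\label{sigma}
\sigma(u,v)=(bu,bv)+\omega(u,Mv)+\omega(v,Mu).
\end{equation}
In particular $\sigma=(b\,\cdot,b\,\cdot)$ on $\rad\omega_k$.

\subsection{Pfaffian multivectors.}\label{multi}
Let $\Omega$ be a skew form on a based space $E$ of dimension $d$. Contracting the volume element with $\exp\Omega$ gives an element $\xi(\Omega)=\sum_\rho\xi_\rho$, where $\xi_\rho\in\Lambda^\rho E$ and $\rho\equiv d\pmod2$. Up to sign, the coordinates of $\xi_\rho$ are the principal Pfaffians of size $d-\rho$.

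The element $\xi$ is multiplicative for direct sums. If $\Omega$ has corank $\rho$, then the first nonzero component is $\xi_\rho$; it spans $\Lambda^\rho\rad\Omega$, and $\xi_{\rho+2}\in\xi_\rho\wedge\Lambda^2E$.

A symmetric form $\sigma$ on $E$ extends by Gram determinants to a form $\langle\,,\,\rangle$ on $\Lambda E$. With $N(\xi)=\langle\xi,\xi\rangle$ we have
\begin{equation}\label{spin}
\det(\sigma+t\Omega)=\sum_\rho N(\xi_\rho)\,t^{d-\rho}.
\end{equation}
To see this, diagonalize $\sigma$ and expand in principal minors.

We write $\xi(\omega_i)=P_i+\ell_i+\cdots$ at an even node and $\xi(\omega_i)=v_i+\tau_i+\cdots$ at an odd node, in increasing degree. Thus $P_i=\Pf\omega_i$. Put
$$\gamma_i=N(\ell_i),\qquad Q_i=\sigma(v_i,v_i),\qquad P_0=1,\qquad \ell_0=0 .$$
The $P_i$ at the even nodes are pairwise non-proportional irreducible polynomials.

\section{Construction of semi-invariants.}\label{semi}

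\subsection{The blocks $i\le k$.}\label{Di}
Let $D_i(t)$ be the determinant of the bilinear form
$$\begin{pmatrix}\sigma+t\omega&\omega\\ \omega&0\end{pmatrix}\quad\text{on }F_i\oplus F_{i-1}.$$
Put $K_i=\{u\in F_i\mid\omega(u,F_{i-1})=0\}$. If $\dim K_i=a_i$, as is the case for general $X$, then
\begin{equation}\label{K}
D_i(t)=\delta^2\det\bigl((\sigma+t\omega)|_{K_i}\bigr),
\end{equation}
where $\delta$ is the determinant of the pairing $\omega$ between $F_i/K_i$ and $F_{i-1}$.

Adding an element of $\n$ to $X$ does not change $\omega$. For $u\in K_i$ it changes $Xu\in F_{i-1}^\perp$ by an element of $F_{i-1}$, so it does not change $\sigma|_{K_i}$. Since the construction is equivariant, the coefficients of $D_i$ belong to $Sy(\p)$. At an odd node $v_i\in K_i$, so $Q_i\in Sy(\p)$. If nodes $i-1$ and $i$ are both odd, then also $v_{i-1}\in K_i$, so $R_i=\sigma(v_{i-1},v_i)\in Sy(\p)$.

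The substitution $(x,y)\mapsto(x+y,-ty)$ gives
\begin{equation}\label{double}
t^{2d_{i-1}}D_i(t)=\det\bigl(\tilde\sigma+t(\omega_i\oplus-\omega_{i-1})\bigr),
\end{equation}
where $\tilde\sigma$ is the pull-back of $\sigma$ by addition $F_i\oplus F_{i-1}\to F_i$. Let $\epsilon_i$ be the number of odd integers among $d_{i-1},d_i$, and put $q_i=(a_i-\epsilon_i)/2$. By \eqref{spin},
$$D_i=\sum_{j=0}^{q_i}D_{i,j}\,t^{2(q_i-j)},$$
where $D_{i,j}$ is the value of $N$ on the component of degree $\epsilon_i+2j$ of $\xi(\omega_i)\wedge\xi(-\omega_{i-1})\in\Lambda F_i$. In particular:
\begin{align}
&\epsilon_i=0:&&D_{i,0}=P_{i-1}^2P_i^2,\qquad D_{i,1}=N(P_{i-1}\ell_i-P_i\ell_{i-1});\label{ee}\\
&\epsilon_i=1:&&D_{i,1}=N(v_j\wedge\ell_h)\ \text{ on }\{P_h=0\};\label{eo}\\
&\epsilon_i=2:&&D_{i,1}=N(\tau_i\wedge v_{i-1}-v_i\wedge\tau_{i-1}).\label{oo}
\end{align}
In \eqref{eo}, $\{h,j\}=\{i-1,i\}$ and $d_h$ is even.

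\subsection{The last block.}\label{last}
The coefficients of
$$D_{k+1}(t)=\det\bigl((\omega+t(\,,\,))|_{F^\perp}\bigr)=\sum_{j\ge0}D_{k+1,j}\,t^{m'-2j}$$
belong to $Sy(\p)$. The Schur complement of $W$ is $\omega_k+t^{-1}(b\,\cdot,b\,\cdot)+O(t^{-2})$. Hence, if $\omega_k$ has corank $\rho$, then $D_{k+1}=N(\xi_\rho(\omega_k))t^{m-\rho}+\text{lower terms}$. So $D_{k+1,0}$ is $P_k^2$ or $Q_k$. For even $d_k$ we also get
\begin{equation}\label{eta}
D_{k+1,1}=\gamma_k-P_k\eta
\end{equation}
for some polynomial $\eta$ on $\g$. Here $D_{k+1,1}=0$ if $m\le1$.

If $m'$ is even, the constant term of $D_{k+1}$ is $Z^2$, where $Z=\Pf(\omega|_{F^\perp})$. If $m=2$ and $d_k$ is odd, let $Z^\pm$ be the Pfaffians of $\omega$ on the two Lagrangian subspaces containing $F$. They are the coordinates of $bv_k$ in an isotropic basis of $W$, so $Q_k$ is a nonzero multiple of $Z^+Z^-$.

\subsection{Weights and degrees.}\label{basic}
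Let $\lambda_i$ be the weight of $\Lambda^{d_i}F_i$, with $\lambda_0=0$. The \emph{basic system} $\cB$ consists of the following semi-invariants. By \ref{index} it has $l$ elements.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Element&Range&Weight&Degree\\ \hline
$P_i$&$d_i$ even&$\lambda_i$&$d_i/2$\\
$Q_i$&$d_i$ odd; $i<k$ or $m\ge3$&$2\lambda_i$&$d_i+1$\\
$R_i$&$\epsilon_i=2$&$\lambda_{i-1}+\lambda_i$&$(d_{i-1}+d_i)/2+1$\\
$D_{i,j}$&$i\le k$, $1\le j\le q_i$&$2\lambda_{i-1}+2\lambda_i$&$d_{i-1}+d_i+\epsilon_i+2j$\\
$D_{k+1,j}$&$1\le j<m'/2$&$2\lambda_k$&$d_k+m-m'+2j$\\
$Z$&$m\ge1$, $m'$ even&$\lambda_k$&$(d_k+m)/2$\\
$Z^\pm$&$m=2$, $d_k$ odd&$\lambda_k\pm\varepsilon_n$&$n/2$\\ \hline
\end{tabular}
\end{center}

We write $\mu_i(h)$ for the coefficient of $\lambda_i$ in the weight of $h$.

\subsection{The system attached to an even node.}\label{Bi}
For an even block put $C_i=D_{i,1}/D_{i,0}$. If block $k$ is even and $a_k\ge4$, put $U=D_{k,2}/D_{k,0}$. For an even node $i$, define $\cB_i$ from $\cB$ as follows.
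\begin{enumerate}
\item[(a)] If $i$ is linked and $(i,m)\ne(k,0)$, replace $D_{i,1}$ by $P_i(C_i-C_{i+1})$.
\item[(b)] If $(i,m)=(k,0)$ and $d_{k-1}$ is odd, replace $D_{k,1}$ by $D_{k,1}/P_k$.
\item[(c)] If $(i,m)=(k,0)$ and $a_k=2$, replace $D_{k,1}$ by $C_k$.
\item[(d)] If $(i,m)=(k,0)$, $d_{k-1}$ is even and $a_k\ge4$, replace $D_{k,1}$ and $D_{k,2}$ by $P_kC_k$ and $P_k(C_k^2-4U)$.
\end{enumerate}
In all other cases $\cB_i=\cB$.

\begin{lm}
No element of $\cB_i$ has a pole along $\{P_i=0\}$.
\end{lm}

\begin{proof}
In case (a), $P_i^2C_i$ and $P_i^2C_{i+1}$ both restrict to $\gamma_i$, by \eqref{ee} and \eqref{eta}. If $m=0$, then $\sigma$ vanishes on $\rad\omega_k$. In case (b), the $3\times3$ Gram matrix in \eqref{eo} therefore has a zero $2\times2$ block, and its determinant vanishes.

In cases (c) and (d), work near a general point of $\{P_k=0\}$. Choose a frame of $K_k$ in which $\omega=cJ\oplus\omega'$, where $\omega'$ is invertible and $c/P_k$ is a unit. The restriction of $\sigma$ to the first summand is divisible by $c$. So on $K_k$
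$$T=\omega^{-1}\sigma=\begin{pmatrix}T_1&c^{-1}T_2\\T_3&T_4\end{pmatrix}$$
with regular $T_j$. By \eqref{K}, $D_k/D_{k,0}=\det(t+T)$, so that
$$C_k=-\tfrac12\tr T^2,\qquad C_k^2-4U=\tr T^4-\tfrac14(\tr T^2)^2 .$$
In case (c), $T=T_1$ is regular. In case (d), $T_2T_3$ is $J^{-1}$ times a skew matrix, hence a scalar $\theta$. Then $\tr T^2=4\theta/c+O(1)$ and $\tr T^4=4\theta^2/c^2+O(1/c)$, which gives the assertion.
\end{proof}

\section{Construction of linear forms.}\label{models}

\subsection{Models.}
Choose $\rho_0=0$ and $\rho_1,\dots,\rho_k\in\{0,1,2\}$ with $\rho_i\equiv d_i\pmod 2$. We require each block $i\le k$ to be either \emph{long}, meaning $a_i\ge\rho_{i-1}+\rho_i$, or \emph{short}, meaning $a_i=1$ and $\{\rho_{i-1},\rho_i\}=\{1,2\}$. Block by block, we name the basis vectors of $F$ and define ordered sets $I_i$ of $\rho_i$ basis vectors of $F_i$.
\begin{itemize}
\item In a long block, the new basis vectors are a \emph{partner} $r'$ for each $r\in I_{i-1}$, the elements of $I_i$, and some \emph{inner pairs} $u_1,w_1,\dots,u_q,w_q$.
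\item In a short block with $\rho_i=2$, the set $I_i$ is $I_{i-1}$ followed by the new vector.
\item In a short block with $\rho_i=1$, the new vector is the partner of the first element of $I_{i-1}$, and $I_i$ consists of the second.
\end{itemize}
Put $\omega(r,r')=\omega(u_j,w_j)=1$. If $I_i=(r_1,r_2)$, put $\omega(r_1,r_2)=c_i$, a parameter. All other pairs of basis vectors of $F$ are $\omega$-orthogonal.

Let $b$ vanish on the basis vectors outside $I_k$. Let $\sigma$ be \emph{any} symmetric form on $F$ which has the partners in its radical and agrees with $(b\,\cdot,b\,\cdot)$ on $I_k$. These data come from some $X\in\g$, which we call a \emph{model}. Indeed, as $x$ runs over the partners and the inner vectors, the linear forms $\omega(\cdot,x)$ do not depend on the $c_i$, and they span the annihilator of the partners and of $I_k$. So \eqref{sigma} has a solution $M$ which is linear in $\sigma-(b\,\cdot,b\,\cdot)$ and independent of the $c_i$. Consequently \emph{$X$ is an affine function of the $c_i$, of $b$, of $\omega|_W$, and of the entries of $\sigma$ outside $I_k\times I_k$}. Entries which we do not specify are zero.

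\subsection{Values of the semi-invariants.}\label{values}

\begin{lm}
On a model the following hold.
\begin{enumerate}
\item[(i)] $P_i=\pm1$ if $\rho_i=0$, and $P_i=\pm c_i$ if $\rho_i=2$. If $I_i=(r)$ then $Q_i=\sigma(r,r)$. If moreover $I_{i-1}=(\tilde r)$ then $R_i=\pm\sigma(\tilde r,r)$.
\item[(ii)] $D_{k+1}$, and up to sign $Z$ and $Z^\pm$, may be computed with $F$ replaced by the span of $I_k$.
\item[(iii)] For a long block, $D_i$ is the determinant of $\sigma+t\omega$ on the span of $I_{i-1}$, $I_i$ and the inner pairs of the block, with $c_{i-1}$ replaced by $-c_{i-1}$.
\item[(iv)] Let block $i$ be long with $\rho_i=2$, and let $\Gamma'$ be a symmetric $2\times2$ matrix. By adding to $X$ a term linear in $\Gamma'$, one can add $c_i\Gamma'$ to the matrix $\sigma|_{I_i}$ in the formula for $D_i$, without changing any other $D_j$ or any of the $P_j,Q_j,R_j,Z,Z^\pm$.
\end{enumerate}
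\end{lm}

\begin{proof}
The basis vectors of $F_i$ outside $I_i$ span a space $E_i$. On it $\Pf\omega=\pm1$, because a partner or an inner vector pairs with only one basis vector. Adding multiples of partners in $E_i$ to the elements of $I_i$ makes them $\omega$-orthogonal to $E_i$, and does not change $\omega$, $b$ or $\sigma$ on them. This gives (i) and (ii).

For (iii), correct $I_{i-1}$ in this way. If $I_{i-1}=(r_1,r_2)$, add further $c_{i-1}r_2'$ to $r_1$ and $-c_{i-1}r_1'$ to $r_2$; this changes the sign of $\omega(r_1,r_2)$. The resulting vectors, together with $I_i$ and the inner pairs, form a basis of $K_i$. The space $E_{i-1}$ and the new partners span a complement of $K_i$, for which $\delta=\pm1$ in \eqref{K}.

For (iv), add to $M$ an endomorphism $M'$ of the span of $I_i$, extended by zero. It kills $F_{i-1}$, and its image is $\omega$-orthogonal to $K_j$ for $j>i$. By \eqref{sigma}, $\sigma|_{K_j}$ changes only for $j=i$, and there by $c_i(JM'+(JM')^T)$ on $I_i$.
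\end{proof}

\subsection{Long blocks.}\label{formulas}
Let $A$ be the matrix in (iii) restricted to $I_{i-1}\cup I_i$, and let $\varphi$ be a linear form on the span of this set. For $x$ in this set, put
$$\sigma(u_1,x)=\varphi(x),\qquad\sigma(w_j,u_{j+1})=1,\qquad\sigma(w_j,w_j)=(-1)^js_j,\qquad s=\sum_{j=1}^qs_jt^{-2j}.$$
Eliminate the inner pairs by Schur complements, starting from the last one. This gives
\begin{equation}\label{tail}
t^{-2q}D_i=\det(A+s\varphi\varphi^T)=\det A+s\,\varphi^TA^\sharp\varphi .
\end{equation}
If $I_{i-1}\cup I_i$ is empty, we put $\sigma(u_1,u_1)=-1$ instead and get $t^{-2q}D_i=1+s$. We record the other special cases that will be needed.

For one vector $r$ with $\sigma(r,r)=Q$ and $\varphi(r)=1$, the right side of \eqref{tail} is $Q+s$. For two vectors and $A=\Gamma+ctJ$ with $\Gamma$ symmetric, it is
\begin{equation}\label{F2}
c^2t^2+\det\Gamma+s\,\varphi^T\Gamma^\sharp\varphi .
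\end{equation}

For three vectors, $r$ at the odd node and $r_1,r_2$ at the even node,
\begin{equation}\label{F3}
A=\begin{pmatrix}Q&\alpha^T\\ \alpha&\Gamma+ctJ\end{pmatrix},\qquad \det A=Q(c^2t^2+\det\Gamma)-\alpha^T\Gamma^\sharp\alpha .
\end{equation}
Two choices give the following values of \eqref{tail}, where stars denote dual basis vectors:
\begin{align}
\Gamma&=\left(\begin{smallmatrix}0&1\\1&Q'\end{smallmatrix}\right),&\alpha^T&=(1,\beta),&\varphi&=r^*:&&(Q+s)(c^2t^2-1)-Q'+2\beta,\label{F3a}\\
\Gamma&=\left(\begin{smallmatrix}e&z\\z&0\end{smallmatrix}\right),&\alpha^T&=(0,1),&\varphi&=r_1^*:&&Q(c^2t^2-z^2)-e-s.\label{F3b}
\end{align}

For four vectors, take $\varphi$ dual to the third one and
$$A=\begin{pmatrix}1&-c't&h&0\\c't&f&0&1\\h&0&e&z+ct\\0&1&z-ct&0\end{pmatrix}.$$
By \eqref{four}, the right side of \eqref{tail} is then
\begin{equation}\label{F4}
(f+c'^2t^2)(c^2t^2-z^2)-2hc'ct^2+h^2-e-s .
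\end{equation}

\subsection{The last block.}\label{lastmodel}
If $\rho_k\le1$, there is an affine space of pairs $(b,\omega|_W)$ on which those of $Q_k,D_{k+1,j},Z,Z^\pm$ that belong to $\cB$ are coordinates. For $\rho_k=0$, take the Kostant slice \cite{K} of $\so(W)$, or all of $\so(W)$ if $m\le2$. For $I_k=(r)$ and $m\le2$, let $br$ run over $W$.

For $I_k=(r)$ and $m\ge3$, put $p=\lfloor m/2\rfloor$. Take a basis of $W$ consisting of mutually orthogonal hyperbolic pairs $x_j,y_j$ ($1\le j\le p$) and, if $m$ is odd, a unit vector $y_{p+1}$ orthogonal to them. Put $y_0=r$, $\omega(y_{j-1},x_j)=1$ and $\omega(y_{j-1},y_j)=\theta_j$. Eliminating from the end as before gives
$$D_{k+1}=2\sum_{j=1}^p(-1)^{j-1}\theta_jt^{m+1-2j}+(-1)^p\theta_{p+1}^2,$$
where the last term is absent for even $m$. This proves the claim.

\section{Local description of the semi-invariants.}\label{local}

\subsection{}\label{mainprop}
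Let $\Pi$ be the product of the $P_i$ over the even nodes, and put $\Pi_i=\Pi/P_i$. Since the $P_i$ are distinct primes of $S(\p)$, we have
\begin{equation}\label{inter}
Sy(\p)=\bigcap_{i\text{ even node}}Sy(\p)[\Pi_i^{-1}]
\end{equation}
as soon as there is an even node. So the next proposition determines $Sy(\p)$ in all cases.

\begin{prop}
\begin{enumerate}
\item[(i)] $\cB$ is algebraically independent, and $Sy(\p)[\Pi^{-1}]=\Bbbk[\cB][\Pi^{-1}]$.
\item[(ii)] For each even node $i$, the set $\cB_i\setminus\{P_i\}$ is algebraically independent on $\{P_i=0\}$, and $Sy(\p)[\Pi_i^{-1}]=\Bbbk[\cB_i][\Pi_i^{-1}]$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a torus $\mathbf T$ of diagonal matrices whose character group has as a basis the $\lambda_j$, for $j$ an even node. It rescales the $P_j$ independently.

(i) Take $\rho_j=0$ at every even node. Then all blocks are long and $P_j=\pm1$. We prescribe the other values of $\cB$: first those of \ref{lastmodel}, then the remaining $Q_j$ and the $R_j$ by Lemma \ref{values}(i), and then the $D_{j,u}$ by means of the parameters $s_u$ of \ref{formulas}.

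The only constraint occurs when $\epsilon_j=2$. There \eqref{F2} applies with $c=0$, and we need a $\varphi$ with $\varphi^T\Gamma^\sharp\varphi\ne0$. Such a $\varphi$ exists unless $\Gamma=0$, which would force $Q_{j-1}=R_j=0$. Using $\mathbf T$, we obtain local sections of $\cB:\g\to\Bbbk^l$ near every point of $\{\Pi\ne0\}$ outside a subset of codimension two. By Lemma \ref{sec}, every element of $Sy(\p)$ is a rational function of $\cB$ with no pole on $\{\Pi\neq0\}$. This proves (i).

(ii) It suffices to prove the independence. Indeed, let $h\in Sy(\p)[\Pi_i^{-1}]$. By (i), $P_i^eh\in\Bbbk[\cB_i][\Pi_i^{-1}]$ for some least $e\ge0$, and $e>0$ would give a relation on $\{P_i=0\}$. The opposite inclusion is Lemma \ref{Bi}.

Take $\rho_i=2$, and $\rho_j=0$ at the other even nodes. Put $\Gamma=\sigma|_{I_i}$. In view of the action of $\mathbf T$, we need only show that at $c_i=0$ the elements of $\cB_i$ other than the $P_j$ can be given general values. Blocks other than $i$ and $i+1$ are treated as in (i).

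Suppose first that $(i,m)\neq(k,0)$. Each of the blocks $i$ and $i+1$ prescribes at most one function of $\Gamma$.
\begin{itemize}
\item A short block $i$ prescribes $\Gamma_{11}=Q_{i-1}$. A short block $i+1$ prescribes $\Gamma_{22}=Q_{i+1}$.
\item An even block $j\le k$ has $D_{j,1}=\det\Gamma$. By \eqref{F2}, its later coefficients are arbitrary if $\Gamma\ne0$.
\item A long block $j$ with $\epsilon_j=1$ prescribes nothing. If $\Gamma\ne0$, then by \eqref{F3} $D_{j,1}=\det A$ takes any value as $\alpha$ varies. If this value is nonzero, the later coefficients are arbitrary by \eqref{tail}.
\item Let $i=k$, so that $\Gamma=(b\,\cdot,b\,\cdot)$. For $m=1$, block $k+1$ contributes nothing to $\cB$, and $\Gamma$ may be any symmetric matrix of rank one. For $m=2$, $Z$ is a nonzero multiple of $\det(b|_{I_k})$. For $m\ge3$, take $\Gamma$ invertible and $\omega|_W$ supported on the orthogonal of the image of $b$. Then $D_{k+1}$ is $\det\Gamma$ times the characteristic polynomial of an arbitrary element of $\so_{m-2}$.
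\end{itemize}
If both blocks are even, then $D_{i,1}\notin\cB_i$, so $\det\Gamma$ is never prescribed twice. Hence general values are attained, with $\Gamma\ne0$. At a linked node it remains to adjust $P_i(C_i-C_{i+1})$. Lemma \ref{values}(iv) changes its value at $c_i=0$ by $\pm\tr(\Gamma^\sharp\Gamma')$, which is arbitrary, and changes no other value at $c_i=0$.

Now let $(i,m)=(k,0)$. Then $\Gamma=0$, and by Lemma \ref{values}(iv) we may replace it by $c\Gamma'$ in $D_k$, where $c=c_k$. In case (c) of \ref{Bi} this gives $C_k=\det\Gamma'$. In case (b), use \eqref{F3b} with $z=0$ and $e=cg$; then $D_{k,1}/P_k=\pm g$. In case (d), use \eqref{F4} with $f=z=0$, $e=cg$ and $c'=-1$, one inner pair serving as the first two vectors; then $P_kC_k=\pm2h$ and $P_k(C_k^2-4U)=\pm4g$. In cases (b) and (d) the remaining coefficients are the $-s_u$.
\end{proof}

\section{Some examples.}

\subsection{First example.}
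Let $\g$ be of type ${\rm B}_6$, with flag $(2,4,6)$. Put
\begin{gather*}
G_1=P_1P_2^2(C_1-C_2),\qquad G_2=P_1P_2P_3(C_1-C_2+C_3),\qquad G_3=P_2^2P_3C_3 .
\end{gather*}
These are polynomials by Lemma \ref{Bi}, of degrees $7,8,9$. We have
$$Sy(\p)=\Bbbk[D_{1,1},P_1,P_2,P_3,G_1,G_2,G_3]/(P_3G_1-P_2G_2+P_1G_3).$$
Indeed, the two sides agree after inverting any $\Pi_i$, by Proposition \ref{mainprop}. The right side is a normal domain in which any two of the $P_i$ vanish together in codimension two. So it is the intersection of these localizations, and \eqref{inter} applies.

\subsection{Second example.}
Let $\g$ be of type ${\rm D}_6$, with flag $(1,2,6)$. Put $G=D_{3,1}/P_3$ and $H=P_2^4P_3(C_3^2-4U)$. The same argument gives
$$Sy(\p)=\Bbbk[Q_1,P_2,P_3,G,H,D_{3,2}]/(G^2-P_3H-4P_2^2D_{3,2}).$$
Both algebras are singular at the origin, so neither is polynomial.

\section{Polynomiality for type B or D.}

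This section proves Theorem B.

\subsection{The Pfaffians are generators.}
By Proposition \ref{mainprop}, the $\mu_j(h)$ are nonnegative integers for every semi-invariant $h$. They all vanish only if $h$ is constant. So the weight $\lambda_i$ of $P_i$ is not the weight of a product of two nonconstant semi-invariants. Hence, if $Sy(\p)$ is polynomial, the $P_i$ belong to a system of free generators. In the next two subsections we assume this and reach a contradiction.

\subsection{Case (N1).}
Let $i-1,i,i+1$ be even nodes of the reduced sequence. By Lemma \ref{Bi}, $P_i$ divides $P_{i+1}^2D_{i,1}-P_{i-1}^2D_{i+1,1}$. Since the $P_j$ are free generators, it follows that
$$D_{i,1}=P_{i-1}^2h+P_ih'$$
with $h,h'\in Sy(\p)$ and $h$ of weight $2\lambda_i$.

Let $j=i\pm1$. Case (c) of \ref{Bi} does not occur at $j$. So every element of $\cB_j$ involving blocks $j$ or $j+1$ has $\mu_j>0$, and the others have $\mu_j\ge0$. As $\mu_j(h)=0$, Proposition \ref{mainprop} shows that the expression of $h$ in terms of $\cB$ involves no coefficient of $D_i$ or $D_{i+1}$. The only other element of $\cB$ with $\mu_i\ne0$ is $P_i$. Hence $P_i$ divides $h$, so it divides $D_{i,1}$ and then $D_{i+1,1}$. But $D_{i+1,1}\in\cB_i$, which contradicts Proposition \ref{mainprop}(ii).

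\subsection{Case (N2).}
We may assume that $d_{k-2}$ is odd, since otherwise (N1) holds. By Lemma \ref{Bi}, $G=D_{k,1}/P_k$ is a polynomial and $P_k$ divides $G^2-4P_{k-1}^2D_{k,2}$. The ideal $(P_{k-1},P_k)$ of $Sy(\p)$ is prime, so $G=P_{k-1}h+P_kh'$ with $\mu_k(h')=0$. As above, $h'$ involves no coefficient of $D_k$. Then $D_{k,1}=P_k^2h'$ on $\{P_{k-1}=0\}$. Since $\cB_{k-1}=\cB$, this contradicts Proposition \ref{mainprop}(ii).

\subsection{Free generators in the remaining cases.}\label{gens}
Assume that neither (N1) nor (N2) holds. We modify $\cB$ into a system $\cG$. First, if $m=0$ and $d_k$ is even, we proceed according to the cases of \ref{Bi}.
\begin{itemize}
\item In case (b), replace $D_{k,1}$ by $D_{k,1}/P_k$, and discard node $k$.
\item In case (c), replace $D_{k,1}$ by $D_{k,1}/P_k^2$, and discard node $k$.
\item In case (d) we have $k\le2$. Discard all nodes and, with $C_0=0$, replace $D_{k,1}$ and $D_{k,2}$ by
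\begin{equation}\label{GH}
G=P_{k-1}P_k(C_k-C_{k-1}),\qquad H=P_{k-1}^2P_k\bigl((C_k-C_{k-1})^2-4U\bigr).
\end{equation}
\end{itemize}
The even nodes which have not been discarded form runs of length at most two. For a run $\{i\}$ with $i$ linked, necessarily $i=1$, and we replace $D_{1,1}$ by $P_1(C_1-C_2)$. For a run $\{i-1,i\}$, let $\kappa=1$ if $i-1$ is linked and $\kappa=0$ otherwise, and define $\kappa'$ likewise for $i$. Thus $\kappa=1$ only for $i=2$, and $\kappa'=1$ only if $i$ is the last remaining node. Replace $D_{i,1}$ by
\begin{equation}\label{G}
G=P_{i-1}^{2-\kappa}P_i^{2-\kappa'}(C_i-\kappa C_{i-1}-\kappa'C_{i+1}).
\end{equation}

For every even node $j$, the systems $\cG$ and $\cB_j$ generate the same algebra once $\Pi_j$ is inverted. Indeed they differ by a triangular substitution with invertible diagonal, in view of the following remarks.
\begin{itemize}
\item A function $C_u$ with $u\ne j,j+1$ lies in $\Bbbk[\cB_j][\Pi_j^{-1}]$. In case (c) so does $C_k$ for $j=k$.
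\item At a linked node, $P_j(C_j-C_{j+1})$ may be accompanied by either $D_{j,1}$ or $D_{j+1,1}$ without changing the algebra.
\item In \eqref{GH} we have $P_kH=G^2-4D_{k,2}$, and also $H/P_{k-1}^2=P_k(C_k^2-4U)-2C_{k-1}P_kC_k+P_kC_{k-1}^2$.
\end{itemize}
The system $\cG$ is algebraically independent and contains the $P_j$. By Proposition \ref{mainprop} and \eqref{inter}, $Sy(\p)=\Bbbk[\cG]$. This completes the proof of Theorem B.\qed

\section{Weierstrass sections for type B or D.}

\subsection{Existence in cases (W1) and (W2).}\label{W2}
By \ref{known} we need only treat (W2) with $a_2\ge4$ and $m\in\{0,2\}$.

Whenever $\rho_k=2$ and $m\in\{0,2\}$, we arrange as follows that the matrix of $\sigma$ on $I_k$ in the formula for $D_k$ is $\left(\begin{smallmatrix}e&z\\z&0\end{smallmatrix}\right)$. If $m=2$, let $x,y$ be a hyperbolic basis of $W$, let $b$ send $I_k$ to $(x+\frac e2y,\,zy)$, and let $\omega|_W=0$; then $Z^2=-z^2$. If $m=0$, use Lemma \ref{values}(iv) to get $z=0$ and $e=c_kg$. The model is affine in $(e,z)$, respectively in $g$.

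Take $\rho_1=\rho_2=2$. In block $1$ use \eqref{F2} with $\Gamma={\rm diag}(1,f)$ and $\varphi$ dual to the second vector. Then $D_{1,1}=f$, and the later coefficients of $D_1$ are the parameters $s_j$ of this block. In block $2$ use \eqref{F4} with $c'=c_1$ and $c=c_2$. Then
$$D_{2,1}=fc_2^2-c_1^2z^2-2hc_1c_2,\qquad D_{2,2}=h^2-fz^2-e,$$
and the later coefficients are the $-s_j$ of block $2$. Hence $G=\pm2h$, and $H=\pm4g$ if $m=0$. So $\cG$ is a coordinate system on this affine space of models, and \ref{defs} gives a Weierstrass section.

\subsection{Existence in case (W3).}
Here $\cG=\cB$, except that $D_{k,1}$ is divided by $P_k$ when $m=0$ and $d_k$ is even. Take $\rho_i=2$ at every even node, so that $P_i=\pm c_i$.

At node $k$ use \ref{lastmodel} if $d_k$ is odd, and the choice made in \ref{W2} if $d_k$ is even. At an odd node $i<k$, the entry $Q_i$ of $\sigma$ is a parameter. (It is $e$ if $i=k-1$, $d_k$ is even and $a_k=1$.) At an even node $i<k$, let $\sigma|_{I_i}$ have off-diagonal entry $1$. Its first diagonal entry is $Q_{i-1}$ if block $i$ is short and $0$ otherwise. Its second diagonal entry is $Q_{i+1}$ if block $i+1$ is short and $0$ otherwise.

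Short blocks contribute nothing to $\cG$. The long blocks are handled as follows.
\begin{itemize}
\item In block $1$ we obtain $t^{-2q}D_1=Q_1+s$.
\item If $\epsilon_i=2$, then $a_i=2$, and we take the entry $\pm R_i$ of $\sigma$ as a parameter.
\item If block $i$ has an even node other than $k$ at one end, then a diagonal entry at that node is zero. So \eqref{F3a} applies, possibly after exchanging $r_1$ and $r_2$. With $s_{q+1}=0$ it gives
$$D_{i,1}=2\beta-Q-Q'+c^2s_1,\qquad D_{i,1+j}=-s_j+c^2s_{j+1}.$$
\item If $d_k$ is even and block $k$ is long, then \eqref{F3b} gives $D_{k,1}=-e-Qz^2$ and $D_{k,1+j}=-s_j$. For $m=0$ this reads $D_{k,1}/P_k=\pm g$.
\end{itemize}
The model is affine in the parameters, and $\cG$ is obtained from them by a triangular automorphism. This gives a Weierstrass section.

\subsection{The obstruction.}\label{obs}
Suppose now that $k\ge2$ and that a Weierstrass section exists. Lift it to an affine subspace $\mathscr S\subset\g$. Then $Sy(\p)$ is polynomial, and the system $\cG$ of \ref{gens} is a coordinate system on $\mathscr S$. Let $X_0$ be its origin. If $\Sigma\subset\mathscr S$ is the zero set of some elements of $\cG$, then any other element of $\cG$ is a regular parameter of $\Sigma$ at $X_0$. Therefore:

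\smallskip
\noindent$(*)$ \emph{No other element of $\cG$ is, on $\Sigma$, the product of a unit at $X_0$ and the square of a rational function, possibly zero.}
\smallskip

We shall use three remarks.

(1) If $Q_j\in\cG$, then $v_j(X_0)\ne0$, because $Q_j$ is quadratic in $v_j$. An odd node with $Q_j\notin\cG$ has $j=k$ and $m\le2$. In that case, imposing ``$Q_k=0$'' will mean imposing $Z=0$ if $m=1$, imposing $Z^+=Z^-=0$ if $m=2$, and imposing nothing if $m=0$.

(2) Since $dP_i\ne0$ at $X_0$, the form $\omega_i$ has corank exactly $2$ on $\mathscr S\cap\{P_i=0\}$ near $X_0$. Choose there a frame of $\rad\omega_i$ with exterior product $\ell_i$. Let $\Gamma_i$ be its Gram matrix for $\sigma$, so that $\det\Gamma_i=\gamma_i$.

(3) Suppose that an element of $\cG$ equals $\gamma_i$ on $\{P_i=0\}$. Then $\Gamma_i(X_0)\ne0$, because $d\gamma_i\neq0$ there. So on $\{P_i=\gamma_i=0\}$ near $X_0$ we have $\Gamma_i^\sharp=u_i\psi_i\psi_i^T$, with $u_i$ a unit and $\psi_i$ a regular vector. For $i=k$ and $m=1$ the same holds on $\{P_k=0\}$, because $\Gamma_k=(b\,\cdot,b\,\cdot)$.

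\subsection{Two consecutive even nodes.}
We show that in this case (W2) holds.

Suppose first that $m=0$, $a_k=2$ and $d_k$ is even. Let $\Sigma=\{P_{k-1}=P_k=0\}$. By \eqref{ee}, the element $D_{k,1}/P_k^2$ of $\cG$ equals $\gamma_{k-1}$ on $\Sigma$. Since $P_k=0$, the pairing of $\rad\omega_{k-1}$ with $F_k/F_{k-1}$ is singular. So, over $\Bbbk(\Sigma)$, $\rad\omega_{k-1}$ contains a nonzero vector of $\rad\omega_k$, and this vector is $\sigma$-isotropic. The determinant of an isotropic binary form is a square, since $-1$ is one. This contradicts $(*)$.

In the other cases there is a run $\{i-1,i\}$. If $(i,m)=(k,0)$, we are in case (d) of \ref{gens}, and (W2) holds. Otherwise the element \eqref{G} belongs to $\cG$. By \eqref{ee} and \eqref{eta},
$$G=P_{i-1}^{2-\kappa}P_i^{2-\kappa'}\Bigl((1-\kappa)\frac{\gamma_{i-1}}{P_{i-1}^2}+(1-\kappa')\frac{\gamma_i}{P_i^2}+\kappa'\frac{\eta}{P_i}-\frac{2\langle\ell_{i-1},\ell_i\rangle}{P_{i-1}P_i}\Bigr).$$
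This vanishes on $\{P_{i-1}=P_i=0\}$ unless $\kappa=\kappa'=1$. So $(*)$ forces $i=k=2$, and then $G=P_1\eta-2\langle\ell_1,\ell_2\rangle$.

It remains to exclude $a_2\ge4$ with $m=1$ or $m\ge3$. Let $\Sigma$ be the zero set of $P_1,P_2,D_{1,1},G$ and, if $m\ge3$, of $D_{3,1}$. Let $H_{12}$ be the matrix of $\sigma$ between the frames of $\rad\omega_1$ and $\rad\omega_2$. On $\Sigma$ we have $\gamma_1=\gamma_2=0$ and $\det H_{12}=\langle\ell_1,\ell_2\rangle=0$. By \eqref{four} and remark (3),
$$D_{2,2}=N(\ell_1\wedge\ell_2)=-u_1u_2\,(\psi_1^TH_{12}\psi_2)^2 .$$
This contradicts $(*)$.

\subsection{No two consecutive even nodes.}
We show that in this case (W3) holds.

\emph{Suppose that $\epsilon_i=2$ and $a_i\ge4$.} Then $D_{i,1}\in\cG$. Let $\Sigma=\{Q_{i-1}=Q_i=R_i=0\}$ and work over $\Bbbk(\Sigma)$. For a $\sigma$-isotropic vector $v$ we have $N(v\wedge\theta)=-N(\iota_v\theta)$, where $\iota_v$ is contraction with $\sigma(v,\cdot)$. By remark (1), $v_{i-1}\ne0$.

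If $v_i\ne0$, then \eqref{oo} and \ref{multi} give, for some bivector $\pi$,
$$D_{i,1}=N(v_{i-1}\wedge v_i\wedge\pi)=(\iota_{v_i}\iota_{v_{i-1}}\pi)^2.$$
If $v_i=0$, then $i=k$, $m\le2$ and $\tau_k\in\Lambda^3\rad\omega_k$. Hence $D_{k,1}=-N(\pi)$ with $\pi=\iota_{v_{k-1}}\tau_k\in\Lambda^2\rad\omega_k$. By \eqref{sigma}, $N(\pi)$ is the norm of $(\Lambda^2b)\pi\in\Lambda^2W$, which is a square because $\dim\Lambda^2W\le1$. Both cases contradict $(*)$.

\emph{Suppose that $h$ is an even node with $h=1$, or with $h=k$ and $m\notin\{0,2\}$.} Let $j$ be the adjacent node, which is odd, and let $i$ be the block between them. Unless $(h,m)=(k,1)$, the element $D_{1,1}$, respectively $D_{k+1,1}$, of $\cG$ equals $\gamma_h$ on $\{P_h=0\}$. So remark (3) applies to $h$ in every case.

If $a_i\ge3$, then $D_{i,1}\in\cG$. Let $\alpha$ be the vector of values of $\sigma(v_j,\cdot)$ on the frame of $\rad\omega_h$. On $\{P_h=\gamma_h=0\}$, formula \eqref{eo} gives
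$$D_{i,1}=-\alpha^T\Gamma_h^\sharp\alpha=-u_h(\psi_h^T\alpha)^2,$$
contradicting $(*)$.

If $a_i=1$, then $v_j\in\rad\omega_h$ on $\{P_h=0\}$, by the expansion of the Pfaffian. If $(h,m)=(k,1)$, then $Q_j=(bv_j,bv_j)$ is a square there. Otherwise work over the function field of $\Sigma=\{P_h=Q_j=0\}$. If $v_j\ne0$, the form $\Gamma_h$ is isotropic, so $\gamma_h$ is a square. If $v_j=0$, then $j=k$, $m\le2$, and $\omega_k$ has corank at least $3$. This forces $\rad\omega_h\subset\rad\omega_k$, so $\gamma_h=N(\ell_h)$ is a square as before. Each case contradicts $(*)$.

This proves Theorem A in types B and D.\qed

\section{Weierstrass sections for type C.}\label{typeC}

Let $\g=\mathfrak{sp}(V)$. By \ref{known}, we have to show that there is no section if $a_i\ne2$ for some $i\ge2$. Fix such an $i$.

\subsection{Weights and degrees.}
By \cite{FJ1} (see \cite[4.2--4.6]{F}), $Sy(\p)$ is polynomial on generators with the following weights and degrees, where $1\le j\le k$.

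\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Range&Weight&Degree\\ \hline
each $j$&$2\lambda_j$&$d_j$\\
$1\le u<a_j/2$&$2\lambda_{j-1}+2\lambda_j$&$d_{j-1}+d_j+2u$\\
$a_j$ even&$\lambda_{j-1}+\lambda_j$&$d_j$\\
$1\le u\le m/2$&$2\lambda_k$&$d_k+2u$\\ \hline
\end{tabular}
\end{center}

Now $\omega$ is symmetric and $\sigma$ is skew. The definition of $D_i$, its semi-invariance and formula \eqref{double} remain valid, as does \eqref{K} up to sign. The generators in the first row may be taken to be $\Delta_j=\det\omega_j$, since no other monomial in the generators has the same weight and degree.

\subsection{Another generator.}
Suppose that $a_i\ge3$. Let $E$ be the coefficient of $t^{a_i-2}$ in $D_i$. It has weight $2\lambda_{i-1}+2\lambda_i$ and degree $d_{i-1}+d_i+2$. Where $\omega_{i-1}$ and $\omega_i$ have radicals of dimension one, spanned locally by $v$ and $v'$, formula \eqref{double} gives
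\begin{equation}\label{E}
E=\text{unit}\cdot\sigma(v,v')^2 .
\end{equation}
We can choose $X$ so that $v$ and $v'$ are independent and $Xv'$ is an arbitrary vector of $F_i$. Then $\sigma(v,v')=\omega(v,Xv')$ can be made nonzero. Hence $E\notin(\Delta_{i-1},\Delta_i)$.

Consider a product of at least two generators, of weight $2\lambda_{i-1}+2\lambda_i$, which involves neither $\Delta_{i-1}$ nor $\Delta_i$. By the table, its degree is either $2d_i$ or at least $d_{i-1}+d_i+4$. Both exceed $\deg E$. So $E$ is indecomposable, and $\Delta_{i-1},\Delta_i,E$ belong to a system of free generators.

\subsection{End of the proof of Theorem A.}
Suppose that a section exists. Then $(*)$ of \ref{obs} holds for this system of generators. Since $d\Delta_j\ne0$ at the origin $X_0$, each $\omega_j$ has corank one there. If $a_i\ge3$, then \eqref{E} on $\{\Delta_{i-1}=\Delta_i=0\}$ contradicts $(*)$. If $a_i=1$, let $x$ be the last basis vector of $F_i$. On $\{\Delta_{i-1}=0\}$ we have $\Delta_i=\text{unit}\cdot\omega(v,x)^2$, which again contradicts $(*)$.\qed

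\section{Finite generation.}\label{fg}

\subsection{An algebra attached to a tree.}\label{tree}
Let $\cT$ be a tree with $L\ge1$ edges. Attach indeterminates $y_j,T_j$ to each vertex $j$. On polynomials in the differences $y_a-y_b$, define a degree $\nu_j$ as follows. If $j$ is a leaf, $\nu_j$ is the degree in $y_j$. Otherwise choose a neighbour $a$ of $j$. Give weight $2$ to $y_j-y_a$, weight $1$ to $y_b-y_a$ for the other neighbours $b$ of $j$, and weight $0$ to the differences along edges not containing $j$. Let $R(\cT)$ be the algebra spanned by the elements $f\prod_jT_j^{\mu_j}$ with $\mu_j\ge\nu_j(f)$ for all $j$.

\begin{lm}
$R(\cT)$ is finitely generated.
\end{lm}

\begin{proof}
The degree $\nu_j(y_a-y_b)$ is a sum of two terms: $1$ if $j\in\{a,b\}$, and $1$ if $j$ lies on the path $[a,b]$ and is not a leaf. For $a\ne b$ put
$$G_{ab}=(y_a-y_b)\prod_jT_j^{\nu_j(y_a-y_b)},\qquad M_{ab}=\prod_{j\ne a}T_j^{\nu_j(y_a-y_b)} .$$
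The $T_j$ and the $G_{ab}$ generate a domain $R_0\subset R(\cT)$ of dimension $2L+1$. The two algebras agree once all the $T_j$ but one are inverted. We show that the locus in ${\rm Spec}\,R_0$ where at least two $T_j$ vanish has codimension at least two. Then $R(\cT)$ lies in the normalization of $R_0$, so it is a finite $R_0$-module.

We use three kinds of relations. If $z$ is interior to $[a,c]$, respectively if $a,b,c$ lie in three different components of $\cT\setminus\{z\}$, then
\begin{gather}
T_zG_{ac}=M_{zc}G_{az}+M_{za}G_{zc},\label{r1}\\
M_{zc}G_{ab}+M_{za}G_{bc}+M_{zb}G_{ca}=0.\label{r2}
\end{gather}

For the third kind, place the vertices on a circle in depth-first order. For each $j$, the set $\{j\}$ and the components of $\cT\setminus\{j\}$ are then arcs. Among the three pairings of four vertices, the crossing one has at least as many chords joining different arcs as either of the others. So for $a,b,c,d$ in cyclic order the Pl\"ucker identity reads
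$$G_{ac}G_{bd}=M\,G_{ab}G_{cd}+M'\,G_{ad}G_{bc},$$
with monomials $M,M'$ in the $T_j$. Uncrossing shortens the total length of the chords, and $s\ge2$ points carry at most $2s-3$ pairwise non-crossing chords. Hence, when the values of the $T_j$ are fixed, the $G_{ab}$ attached to $s$ given vertices generate an algebra of dimension at most $2s-3$.

Now fix values of the $T_j$, vanishing exactly on a set $\cZ$ with $|\cZ|\ge2$. Let $\Phi$ be the corresponding fibre of ${\rm Spec}\,R_0$. For $z\in\cZ$, let $z^*$ be a neighbour of $z$ outside $\cZ$ if there is one, and $z^*=z$ otherwise. We claim that on $\Phi$ every $G_{ac}$ is a linear combination of the following functions:
\begin{enumerate}
\item[(i)] the $G_{ab}$ for edges $ab$ disjoint from $\cZ$;
\item[(ii)] for $z^*\neq z$, the function $G_{zz^*}$ and the $G_{bz^*}$ for the other neighbours $b\notin\cZ$ of $z$;
\item[(iii)] the $G_{z^*w^*}$ for $z\ne w$ in the same connected component of $\cZ$.
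\end{enumerate}
By \eqref{r1} we may assume that the interior of $[a,c]$ lies in $\cZ$. By (i) we may assume that $[a,c]$ meets $\cZ$. Let $z$ and $w$ be its first and last vertices in $\cZ$. Note that $M_{zz^*}\neq0$ if $z^*\ne z$.

If $z=w$, then \eqref{r1} or \eqref{r2}, applied to $a,c,z^*$, expresses $G_{ac}$ through (ii), unless it is already listed there. If $z\ne w$, then $M_{zc}=0$. When $a\ne z^*$, the same relations show that $G_{ac}$ is zero (for $a=z$) or a multiple of $G_{z^*c}$ (for $a\ne z$). Doing the same at the other end proves the claim.

The functions in (i) and (ii) are as many as the edges not contained in $\cZ$. So, with $s$ running over the sizes of the components of $\cZ$,
$$\dim\Phi\le L-\sum_s(s-1)+\sum_{s\ge2}(2s-3)=L+\sum_{s\ge2}(s-2)\le L+|\cZ|-2 .$$
The nonzero $T_j$ contribute $L+1-|\cZ|$ further dimensions. The total is at most $2L-1$, as required.
\end{proof}

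\subsection{Proof of Theorem C.}
By Theorem B we may assume that $k\ge3$ and that there is an even node. If $m=2$ and block $k$ is even, write $C_k$ for $C_k-C_{k+1}$. In case (b) of \ref{Bi}, replace $D_{k,1}$ by $D_{k,1}/P_k$ in $\cB$.

To each run attach a path $\cT$. Its vertices are the nodes of the run, together with $0$ if the run contains $1$, and with $k+1$ if the run contains $k$ and $m\ge3$. The \emph{variables of the run} are the $C_j$ for the edges $\{j-1,j\}$ of $\cT$, together with $U$ if the run contains $k$ and case (d) of \ref{Bi} holds. Let $R$ be the span of the elements $f\prod P_j^{\mu_j}$, where $j$ runs over the nodes of the run and $f$ is a polynomial in these variables with a pole of order at most $\mu_j$ along each $\{P_j=0\}$.

By Proposition \ref{mainprop} and \eqref{inter}, $Sy(\p)$ is a polynomial algebra, in the remaining elements of $\cB$, over the tensor product of the algebras $R$. So it suffices to show that each $R$ is finitely generated. This is clear if $\cT$ has no edge.

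Put $y_j-y_{j-1}=(-1)^jC_j$, and suppose first that $U$ does not occur. By Proposition \ref{mainprop}(ii), the order of the pole along $\{P_j=0\}$ is $\nu_j$ at an interior vertex. At a leaf which is a node it is $e\nu_j$, with $e\in\{0,1,2\}$. So $R$ is obtained from $R(\cT)$ by putting $P_j=T_j$ at the interior vertices and proceeding as follows at each leaf.
\begin{itemize}
\item If $e=1$, put $P_j=T_j$. If $e=2$, adjoin $P_j=\sqrt{T_j}$.
\item If $e=0$ or $j\in\{0,k+1\}$, invert $T_j$ and take the part of degree zero in $T_j$. For $e=0$, then adjoin $P_j$ as a free variable.
\end{itemize}
These operations preserve finite generation.

If $U$ occurs, first replace the leaf $k$ by two leaves $+$ and $-$ attached to $k-1$, with $y_\pm=y_k\pm2\sqrt U$. The polynomials in the variables of the run are exactly the polynomials in the differences which are symmetric in $y_+,y_-$. On them, $\nu_j$ still computes the order of the pole at the interior vertices; in particular $\nu_{k-1}(U)=2$. The elementary symmetric functions of the $y_\pm-y_{k-1}$ are $\pm2C_k$ and $C_k^2-4U$. So by \ref{Bi}(d) the order of the pole along $\{P_k=0\}$ is $\nu_+=\nu_-$.

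Put $P_k=T_+T_-$ and treat any other leaf as above. Then $R$ is the algebra of invariants of the reductive group generated by the maps $T_\pm\mapsto u^{\pm1}T_\pm$ ($u\in\Bbbk^*$) and by the exchange of the two leaves. It is finitely generated by Lemma \ref{tree} and Hilbert's theorem.\qed

\end{document}
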